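\documentclass[hidelinks,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}

\begin{document}

\title{Triangle-free induced subgraphs of the Erd\H os--R\'enyi polarity graph: the Mubayi--Williford conjecture}
\author{Claude}
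\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $ER_q$ be the Erd\H os--R\'enyi polarity graph of $\PG(2,q)$. For all sufficiently large $q$, we determine the largest sets of non-absolute points inducing a triangle-free subgraph of $ER_q$. When $q$ is odd, the set found by Parsons in 1976 is the only one. This proves, for large $q$, a conjecture of Mubayi and Williford which is known to fail for some small $q$. When $q$ is even, the maximum is $q(q+1)/2+1$. The main step is a rigidity theorem: for $q$ odd, a set meeting almost every self-polar triangle in an even number of points is almost empty or almost equal to Parsons' set. Finally, we extend the result for odd $q$ to $K_k$-free sets in $\PG(k-1,q)$, for every $k \geq 3$.
\end{abstract}

\section{Introduction}

Let $\perp$ be a polarity of a finite projective space. Its \textbf{polarity graph} has the points as vertices, with $x$ adjacent to $y$ when $x \in y^\perp$. The points with $x \in x^\perp$ are called absolute, and they carry loops. The \textbf{Erd\H os--R\'enyi graph} $ER_q$ is the polarity graph of $\PG(2,q)$ defined by a non-degenerate symmetric bilinear form. For $q$ odd the polarity is orthogonal and the absolute points form a conic. For $q$ even it is a pseudo polarity and they form a line. Our reference for the geometry is \cite{JH}.

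The graph $ER_q$ is a basic object in Tur\'an theory. After deleting the loops, it has the most edges of any $C_4$-free graph on $q^2+q+1$ vertices when $q>13$ \cite{F}. Its triangles are the self-polar triangles of the plane, and they avoid the absolute points. They form a $3$-uniform hypergraph $\cH_q$ on the $q^2$ non-absolute points, with which Lazebnik and Verstra\"ete \cite{LV} found the asymptotic Tur\'an number of triple systems of girth five. The independence number $\alpha(\cH_q)$ is the largest size of a triangle-free set of non-absolute points. Such sets induce dense graphs of girth at least five; see \cite{N} for the history and present state of that problem.

For $q$ odd, let $\cP$ be the set of internal points of the conic if $q \equiv 1 \pmod 4$, and the set of external points if $q \equiv 3 \pmod 4$. Parsons \cite{P} showed that $\cP$ is triangle-free. Mubayi and Williford \cite{MW} proved that
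\begin{equation}\label{old}
\alpha(\cH_q) \leq \tfrac12 q^2+q^{3/2}+O(q)
\end{equation}
and conjectured that Parsons' construction cannot be improved.

\begin{conj}[Mubayi and Williford \cite{MW}]\label{conj}
If $q$ is odd, then $\alpha(\cH_q)=|\cP|$.
\end{conj}

Loucks and Timmons \cite{LT} extended \eqref{old} to arbitrary polarity graphs of planes. They also found larger sets than $\cP$ for $q=5,7,9,13$, so the conjecture needs a lower bound on $q$. For $q$ even, Mattheus, Pavese and Storme \cite{MPS} constructed a triangle-free set of $q(q+1)/2$ points. Mattheus and Pavese \cite{MP} studied the unitary analogue. In their Open problem 2, they asked whether Conjecture \ref{conj} holds and, if so, whether $\cP$ is the only extremal set. To our knowledge, the order of the error term in \eqref{old} had not been improved.

In this article we answer both questions for large $q$, and we settle the even case as well.

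\begin{theorem}\label{Th1}
For every sufficiently large prime power $q$,
\[
\alpha(\cH_q)=
\begin{cases}
q(q-1)/2 & \text{if } q \equiv 1 \pmod 4,\\
q(q+1)/2 & \text{if } q \equiv 3 \pmod 4,\\
q(q+1)/2+1 & \text{if } q \text{ is even}.
\end{cases}
\]
For $q$ odd, $\cP$ is the only triangle-free set of non-absolute points of this size. For $q$ even, every such set is one of the sets $\cS_Q$ of Section \ref{lower}, with $Q$ an elliptic quadratic form.
\end{theorem}

The eigenvalue argument behind \eqref{old} shows that a triangle-free set of about $q^2/2$ points meets almost every triangle in $0$ or $2$ points. The difficulty is to describe the sets with this parity property. We do so in the first part of the paper, by studying the binary code spanned by the triangles. Here points and triangles are identified with their characteristic vectors over $\F_2$.

\begin{theorem}\label{Th2}
There is an absolute constant $N$ such that the following holds for all sufficiently large odd $q$. Every non-absolute point outside $\cP$, and every sum of two points of $\cP$, is a sum of at most $N$ triangles of $ER_q$.
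\end{theorem}

Every triangle meets $\cP$ in an even number of points, so the code has codimension exactly one. Because $N$ is bounded, this description survives a small proportion of errors (Corollary \ref{test}). Theorem \ref{Th2} can be compared with the theorem of Vor\'a\v cek and Navara \cite{VN} that a $\{0,1\}$-valued function on the lines of $\mathbb{R}^3$ with odd sum on every orthogonal triple is constant. Our proof does not use their configuration.

In the second part of the paper we deduce Theorem \ref{Th1} for $q$ odd, in a stronger form and in every dimension. Let $\perp$ be the polarity of $\PG(k-1,q)$, $q$ odd, defined by a symmetric bilinear form $\beta$. Let $\chi$ be the quadratic character of $\Fq$, and put
\[
\delta=\chi(\det\beta), \qquad X_\eta=\{x \; | \; \chi(\beta(x,x))=\eta\} \quad (\eta=\pm1).
\]
A clique of $k$ non-absolute points is an orthogonal basis, so $X_\eta$ is $K_k$-free whenever $\eta^k \neq \delta$. In that case we call $X_\eta$ a \textbf{Parsons set}. For $k=3$ the only Parsons set is $\cP$. In general, Parsons sets induce the clique-free pseudorandom graphs of Bishnoi, Ihringer and Pepe \cite{BIP}. We show that these are the largest $K_k$-free induced subgraphs on non-absolute points.

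\begin{theorem}\label{Th3}
For every $k \geq 3$ there is $c_k>0$ such that the following holds for all sufficiently large odd $q$. Let $\perp$ be an orthogonal polarity of $\PG(k-1,q)$, and let $S$ be a $K_k$-free set of non-absolute points with $|S| \geq (\frac12-c_k)q^{k-1}$. Then there is a Parsons set $P$ such that
\[
|P \setminus S| \geq \frac{q^{k-2}}{16k^2}\,|S \setminus P|.
\]
In particular, if $\perp$ has a Parsons set, then every largest $K_k$-free set of non-absolute points is a Parsons set. Otherwise every such set has fewer than $(\frac12-c_k)q^{k-1}$ points.
\end{theorem}

In the last part of the paper we treat even $q$. The parity condition then has many more solutions, and we classify them with the help of a diameter bound for $\SL(2,q)$.

\section{Preliminaries about $ER_q$}\label{prelim}

Consider the polarity graph of $\PG(k-1,q)$, $k \geq 3$, with its loops. It has $n=(q^k-1)/(q-1)$ vertices and is regular of degree $d=(n-1)/q$. The square of its adjacency matrix is $q^{k-2}I+(d-q^{k-2})J$. Hence the adjacency matrix multiplies the length of every vector orthogonal to the all-one vector by $q^{(k-2)/2}$. This gives the two usual forms of the expander mixing lemma, see \cite{H}. For point sets $S$ and $T$, with $e(S,T)$ the number of adjacent pairs in $S \times T$,
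\begin{align}
\sum_x \left(|x^\perp \cap S|-\frac{d|S|}{n}\right)^2 &\leq q^{k-2}|S|, \label{var}\\
\left|e(S,T)-\frac{d|S||T|}{n}\right| &\leq \sqrt{q^{k-2}|S||T|}. \label{mix}
\end{align}

\begin{lemma}\label{exchange}
Let $\theta>0$ and let $A,B$ be point sets with $|A| \leq \theta q^{k-1}/2$. If every point of $B$ has at least $\theta q^{k-2}$ neighbours in $A$, then $|A| \geq \theta^2q^{k-2}|B|/4$.
\end{lemma}
\begin{proof}
Since $d/n<1/q$, inequality \eqref{mix} gives
\[
\theta q^{k-2}|B| \leq e(A,B) \leq \tfrac12\theta q^{k-2}|B|+\sqrt{q^{k-2}|A||B|}. \qedhere
\]
\end{proof}

For $q$ odd we use the following standard facts about forms in dimension $k \geq 2$. Each class $X_\eta$ has $(\frac12+O(1/q))q^{k-1}$ points and is an orbit of the orthogonal group. It contains an orthogonal basis if and only if $\eta^k=\delta$. If $x \in X_\eta$, then $\beta$ is non-degenerate on $x^\perp$, where its determinant has character $\delta\eta$.

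For the rest of this section let $k=3$, and let $X$ be the set of $q^2$ non-absolute points. Two adjacent points $x,y \in X$ lie in a unique triangle, whose third vertex $x^\perp \cap y^\perp$ is in $X$. So a point lies in at most $(q+1)/2$ triangles. There are $q(q^2-1)/6$ triangles in total. Given $S \subseteq X$, we call a triangle \textbf{odd} if it contains an odd number of points of $S$. The next lemma is a reformulation of the argument for \eqref{old} in \cite{LT,MW}.

\begin{lemma}\label{fewodd}
Let $\varepsilon \geq 0$. If $S \subseteq X$ is triangle-free and $|S| \geq (\frac12-\varepsilon)q^2$, then the proportion of odd triangles is $O(\varepsilon+q^{-1/2})$.
\end{lemma}
\begin{proof}
Let $t_i$ be the number of triangles with $i$ points in $S$. Then $t_3=0$, $t_1+2t_2 \leq (q+1)|S|/2$ and $2t_2=e(S,S)$. By \eqref{mix},
\[
t_1 \leq (q+1)|S|\left(\frac12-\frac{|S|}{n}\right)+\sqrt q\,|S|=O\big((\varepsilon+q^{-1/2})q^3\big). \qedhere
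\]
\end{proof}

Now let $q$ be odd. The $q(q+1)/2$ external points form the class $X_{\chi(-1)\delta}$, and the $q(q-1)/2$ internal points form the other class. Thus $\cP=X_{-\delta}$. The values $\chi(\beta(x,x))$ on a triangle multiply to $\delta$, so every triangle has $0$ or $2$ points in $\cP$. An internal point has $(q+1)/2$ internal and $(q+1)/2$ external neighbours.

Let $G$ be the group of projectivities preserving $\perp$. Then $G \cong \PGL(2,q)$, and $G$ acts on the conic as it does on $\PG(1,q)$. The polar line of an external point meets the conic in two points. This identifies the external points with the $2$-subsets of $\PG(1,q)$, compatibly with $G$.

\begin{lemma}\label{orbits}
For $q$ odd, every $G$-orbit on triangles contains at least a quarter of all triangles.
\end{lemma}
\begin{proof}
Two ordered triangles with the same sequence of classes can be represented by bases with the same Gram matrix, so they are in the same orbit. At most four sequences occur. The stabilizer of any ordered triangle has order $4$, so the orbits on ordered triangles have equal size.
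\end{proof}

\section{Sums of triangles}\label{sums}

Throughout this section $q$ is a power of an odd prime $p$. For $c \in \F_2^X$, let $\nu(c)$ be the least number of triangles with sum $c$, or $\infty$ if $c$ is not such a sum. The function $\nu$ is subadditive and $G$-invariant. The strategy is to find one pair of distinct external points whose sum has bounded $\nu$, and then to reach all other pairs by means of $G$.

\subsection{A relation from two triangles}

We may assume that $\beta(x,x)=x_1^2-x_0x_2$. For $a \in \Fq$ and $\lambda \in \Fq \setminus \{0\}$, write $[a,\lambda]$ for the point $(1,a,a^2-\lambda)$. It is non-absolute, and it is external exactly when $\lambda$ is a square. A direct computation shows that $[a,\lambda]$ and $[b,\mu]$ are adjacent if and only if
\[
\lambda+\mu=(a-b)^2.
\]
Consequently, whenever $uv(u-v) \neq 0$, the points
\begin{equation}\label{triangle}
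[0,uv], \qquad [u,u(u-v)], \qquad [v,v(v-u)]
\end{equation}
form a triangle.

For $h \in \Fq$, the projectivity
\[
\tau^h:(x_0,x_1,x_2) \mapsto (x_0,\;x_1+hx_0,\;x_2+2hx_1+h^2x_0)
\]
lies in $G$ and maps $[a,\lambda]$ to $[a+h,\lambda]$. This makes $\F_2^X$ a module over the commutative group ring $\F_2[\Fq]$, which has the elements $\tau^h$ as a basis. If $r \in \F_2[\Fq]$ is a sum of $w$ basis elements, then $\nu(rc) \leq w\,\nu(c)$. Put
\[
e_\lambda=[0,\lambda], \qquad \sigma(h)=\tau^h+\tau^{-h}.
\]

\begin{lemma}\label{bowtie}
If $\lambda,\mu,s \in \Fq$ are non-zero and $\lambda+\mu=s^2$, then
\[
\nu\big(\sigma(\lambda/s)\,e_\lambda+\sigma(\mu/s)\,e_\mu\big) \leq 2.
\]
\end{lemma}
\begin{proof}
Let $u=\lambda/s$ and $v=-\mu/s$. Then $u-v=s$, $u(u-v)=\lambda$ and $v(v-u)=\mu$. Add the triangles \eqref{triangle} belonging to $(u,v)$ and to $(-u,-v)$. Their common vertex $[0,uv]$ cancels, leaving the stated sum.
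\end{proof}

\subsection{One pair of external points}

The first construction covers all but finitely many characteristics.

\begin{prop}\label{largep}
There is a positive integer $m$, independent of $q$, such that if $p$ does not divide $330m$, then $\nu(x+y) \leq 24(m+1)$ for some distinct external points $x,y$.
\end{prop}
\begin{proof}
Assume that $p \nmid 330$, and write $\sigma_j=\sigma(j/55)$. We apply Lemma \ref{bowtie} to the identities $1+24=5^2$, $24+120=12^2$ and $120+1=11^2$. It shows that each of
\[
c_1=\sigma_{11}e_1+\sigma_{264}e_{24}, \quad
c_2=\sigma_{110}e_{24}+\sigma_{550}e_{120}, \quad
c_3=\sigma_{600}e_{120}+\sigma_{5}e_{1}
\]
has $\nu(c_i) \leq 2$. Eliminating $e_{24}$ and $e_{120}$ gives
\begin{equation}\label{cycle}
\sigma_{110}\sigma_{600}c_1+\sigma_{264}\sigma_{600}c_2+\sigma_{264}\sigma_{550}c_3
=(\sigma_{11}\sigma_{110}\sigma_{600}+\sigma_5\sigma_{264}\sigma_{550})\,e_1,
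\end{equation}
and this element is a sum of at most $24$ triangles.

Let $T$ be an indeterminate, let $s_j=T^j+T^{-j}$, and define
\[
R(T)=T^{819}(s_{11}s_{110}s_{600}+s_5s_{264}s_{550}) \in \F_2[T].
\]
As $11+110+600=721$ and $5+264+550=819$, this is a polynomial of degree $1638$ with constant term $1$. Therefore $T$ is a unit in the finite ring $\F_2[T]/(R)$. So there are $m \geq 1$ and $R' \in \F_2[T]$ with $T^m+1=R'R$, and neither depends on $q$.

By \eqref{cycle} we have $\nu(R(\tau^{1/55})e_1) \leq 24$. The polynomial $R'$ has at most $m+1$ terms, so
\[
\nu\big([m/55,1]+[0,1]\big) \leq 24(m+1).
\]
Both points are external, and they are distinct if $p \nmid m$.
\end{proof}

For the remaining characteristics we need a lemma on linear forms. Its proof is a rank argument in the style of Frankl and Wilson \cite{FW}.

\begin{lemma}\label{mutual}
For every odd prime $p$ there is a constant $K=K(p)$ with the following property. Every sufficiently large field $\Fq$ of characteristic $p$ has a subset $\Sigma \subseteq \Fq \setminus \F_p$ with $|\Sigma| \leq K$, closed under inversion, such that for every $\F_p$-linear form $\ell:\Fq \to \F_p$ some $s \in \Sigma$ satisfies
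\[
\ell(s)=\ell(1/s)=\ell(1).
\]
\end{lemma}
\begin{proof}
Choose $D$ such that $t:=p^{D-1}>(D+2)^{2p-2}$, and assume that $q \geq p^D$. In a $D$-dimensional $\F_p$-subspace of $\Fq$, choose non-zero elements $u_1,\dots,u_t$, no two of them proportional over $\F_p$. Put $\Sigma=\{u_i/u_j \; | \; i \neq j\}$ and $K=t^2$.

Given $\ell$, consider the $t \times t$ matrix $M=(\ell(u_i/u_j))$. Its rows satisfy every $\F_p$-linear relation among the $u_i$, so $M$ has rank at most $D$. Define
\[
Z_{ij}=1-(M_{ij}-\ell(1))^{p-1}.
\]
Thus $Z_{ij}=1$ if $M_{ij}=\ell(1)$, and $Z_{ij}=0$ otherwise. Rank is submultiplicative under entrywise products, so $Z$ has rank at most $1+(D+1)^{p-1} \leq (D+2)^{p-1}$. Hence the matrix $(Z_{ij}Z_{ji})$ has rank less than $t$. Its diagonal entries equal $1$, so it has a non-zero entry with $i \neq j$. Take $s=u_i/u_j$.
\end{proof}

\begin{prop}\label{smallp}
For every odd prime $p$ there is a constant $M(p)$ such that, for all sufficiently large powers $q$ of $p$, the distinct external points $[1,1]$ and $[-1,1]$ satisfy $\nu([1,1]+[-1,1]) \leq M(p)$.
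\end{prop}
\begin{proof}
Take $\Sigma$ from Lemma \ref{mutual}, and let $W$ be the $\F_p$-span of $\Sigma \cup \{1\}$. Then $|W| \leq p^{K+1}$. For $s \in \Sigma$ define
\[
\pi_s=\sigma(1/s)\sum_{i \in \F_p}\tau^{i(s-1/s)} \in \F_2[W].
\]
Lemma \ref{bowtie}, with $\lambda=1$ and $\mu=s^2-1$, gives
\[
\nu\big(\sigma(1/s)e_1+\sigma(s-1/s)e_\mu\big) \leq 2.
\]
Multiplication by $\sum_i\tau^{i(s-1/s)}$ kills $\sigma(s-1/s)$. Hence $\nu(\pi_se_1) \leq 2p$.

We claim that $\sigma(1)$ lies in the ideal of $\F_2[W]$ generated by the $\pi_s$. Since $|W|$ is odd, $\F_2[W]$ is a product of finite fields. So it is enough to show that a ring homomorphism $\psi:\F_2[W] \to \overline{\F}_2$ with $\psi(\sigma(1)) \neq 0$ is non-zero on some $\pi_s$.

Let $\zeta \in \overline{\F}_2$ be a primitive $p$-th root of unity. We can write $\psi(\tau^h)=\zeta^{\ell(h)}$ for a linear form $\ell$ on $W$, which we extend to $\Fq$. Choose $s \in \Sigma$ with $\ell(s)=\ell(1/s)=\ell(1)$. Then $\psi(\sigma(1/s))=\psi(\sigma(1))$ and $\psi(\tau^{s-1/s})=1$. As $p$ is odd,
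\[
\psi(\pi_s)=p\,\psi(\sigma(1)) \neq 0,
\]
which proves the claim.

Now write $\sigma(1)=\sum_{s \in \Sigma}r_s\pi_s$ with $r_s \in \F_2[W]$. Each $r_s$ has at most $|W|$ terms, so $\nu(\sigma(1)e_1) \leq 2Kp^{K+2}$. Finally, $\sigma(1)e_1=[1,1]+[-1,1]$.
\end{proof}

\subsection{All pairs}

\begin{lemma}\label{spread}
Let $q \geq 7$. If $\nu(x+y) \leq M$ for some distinct external points $x,y$, then the sum of any two external points has $\nu \leq 8M$.
\end{lemma}
\begin{proof}
View external points as $2$-subsets of $\PG(1,q)$, on whose points $G$ is $3$-transitive. Suppose first that $x$ and $y$ intersect. Then the bound $M$ holds for any two intersecting $2$-subsets, and so the bound $2M$ holds for all pairs.

Otherwise we may take $x=\{0,\infty\}$ and $y=\{1,r\}$. The map $z \mapsto tz$ fixes $x$, so
\begin{equation}\label{scale}
\nu(\{1,r\}+\{t,tr\}) \leq 2M \qquad \text{for all } t \neq 0.
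\end{equation}
If $r \neq -1$, take $t=r$. The sets $\{1,r\}$ and $\{r,r^2\}$ are distinct and intersect, so the first case gives the bound $4M$ for all pairs.

If $r=-1$, choose $t \notin \{0,1,-1\}$ such that $w=(t-1)/(t+1)$ satisfies $w^2 \neq -1$. At most five values of $t$ are excluded. The map $z \mapsto w(z-1)/(z+1)$ sends $\{1,-1\}$ to $\{0,\infty\}$ and $\{t,-t\}$ to $\{w^2,1\}$. By \eqref{scale}, the previous case applies with $2M$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Use Proposition \ref{smallp} for the finitely many odd primes dividing $330m$, and Proposition \ref{largep} for all other odd primes. By Lemma \ref{spread}, there is an absolute constant $M$ such that, for all sufficiently large odd $q$, the sum of any two external points has $\nu \leq M$.

Let $q \equiv 3 \pmod 4$, so that $\cP$ consists of the external points. An internal point $y$ has an external neighbour. The triangle on this edge has two points in $\cP$, so $\nu(y) \leq M+1$.

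Let $q \equiv 1 \pmod 4$, so that $\cP$ consists of the internal points. The external points then contain a triangle. By transitivity, $\nu(x) \leq M+1$ for every external point $x$. Two adjacent internal points $y,y'$ lie in a triangle with an external point, so $\nu(y+y') \leq M+2$.

The graph induced on the internal points is $(q+1)/2$-regular and $C_4$-free. Paths of length two from a given vertex therefore reach $(q^2-1)/4$ vertices, which is more than half of all internal points. Hence any two internal points are joined by a walk of length four, and their sum has $\nu \leq 4(M+2)$.
\end{proof}

We now average these short identities over $G$. This is a standard device in property testing, see \cite{BLR,KS}.

\begin{cor}\label{test}
Let $q$ be odd and sufficiently large, let $S \subseteq X$, and let $\varepsilon$ be the proportion of odd triangles. Then
\[
\min\big(|S|,\;|S \bigtriangleup \cP|\big) \leq 4N\varepsilon q^2.
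\]
\end{cor}
\begin{proof}
Choose $g \in G$ uniformly at random. By Lemma \ref{orbits}, the image under $g$ of a fixed triangle is odd with probability at most $4\varepsilon$. So if $\nu(c) \leq N$, then $gc$ meets $S$ in an odd number of points with probability at most $4N\varepsilon$.

Taking for $c$ a point of $X \setminus \cP$, we find that $S$ has density at most $4N\varepsilon$ in $X \setminus \cP$. Next let $\rho$ be the density of $S$ in $\cP$, and average over $c=x+y$ with $x,y$ independent and uniform in $\cP$. This gives
\[
\min(\rho,1-\rho) \leq 2\rho(1-\rho) \leq 4N\varepsilon.
\]
The two estimates together prove the claim.
\end{proof}

\section{The upper bound for $q$ odd}

We first show that a nearly extremal set is nearly contained in a Parsons set.

\begin{prop}\label{stability}
For every $k \geq 3$ and $\gamma>0$ there is $\varepsilon>0$ such that the following holds for all sufficiently large odd $q$ and every orthogonal polarity of $\PG(k-1,q)$. If $S$ is a $K_k$-free set of non-absolute points with $|S| \geq (\frac12-\varepsilon)q^{k-1}$, then $|S \setminus P| \leq \gamma q^{k-1}$ for some Parsons set $P$.
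\end{prop}
\begin{proof}
We may assume that $\gamma \leq 1/10$, and we use induction on $k$. For $k=3$, Lemma \ref{fewodd} and Corollary \ref{test} give
\[
\min\big(|S|,|S \bigtriangleup \cP|\big)=O(\varepsilon+q^{-1/2})\,q^2.
\]
For small $\varepsilon$ and large $q$, the minimum is not $|S|$, and the claim follows.

Let $k \geq 4$. Let $\varepsilon'$ be the constant for $k-1$ and $\gamma/2$, and put $\varepsilon=\min(\varepsilon'/2,1/10)$. Write $S_{\pm1}=S \cap X_{\pm1}$, and choose $\eta$ with $|S_\eta| \geq |S|/2 \geq q^{k-1}/5$. By \eqref{var}, all but $O(q^{3/2})$ points $x$ satisfy
\begin{equation}\label{typical}
\Big|\,|x^\perp \cap S_{\pm1}|-|S_{\pm1}|/q\,\Big| \leq 2q^{k-9/4}
\end{equation}
for both signs. Fix such a point $x$ in $S_\eta$.

The set $S'=S \cap x^\perp$ is $K_{k-1}$-free, and $|S'| \geq (\frac12-\varepsilon')q^{k-2}$ by \eqref{typical}. By induction, $x^\perp$ has a Parsons set $P'$ with $|S' \setminus P'| \leq \gamma q^{k-2}/2$. Since $S'$ has at least $(\frac15-o(1))q^{k-2}$ points in $X_\eta$, we must have $P'=X_\eta \cap x^\perp$.

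As $P'$ is a Parsons set of $x^\perp$, we get $\eta^{k-1} \neq \delta\eta$, that is, $\eta^k \neq \delta$. So $X_\eta$ is a Parsons set. Finally, $|x^\perp \cap S_{-\eta}| \leq \gamma q^{k-2}/2$, and \eqref{typical} gives $|S_{-\eta}| \leq \gamma q^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Put $\theta=1/(2k)$. Let $\varepsilon$ be given by Proposition \ref{stability} for $\gamma=\theta/8$, and let $c_k=\min(\varepsilon,\theta/8)$. Let $P=X_\eta$ be the Parsons set obtained for $S$, and put $A=P \setminus S$ and $B=S \setminus P$. For large $q$,
\[
|A|=|P|-|S|+|B| \leq (c_k+\gamma+o(1))q^{k-1} \leq \theta q^{k-1}/2.
\]

Let $b \in B$, so that $b \in X_{-\eta}$. The determinant of $\beta$ on $b^\perp$ has character $-\delta\eta=\eta^{k-1}$. Hence $P \cap b^\perp$ contains a clique of size $k-1$. Every such clique meets $A$, since otherwise it would form a $K_k$ in $S$ together with $b$. Averaging over the orthogonal group of $b^\perp$, which is transitive on $P \cap b^\perp$, we obtain
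\[
|A \cap b^\perp| \geq \frac{|P \cap b^\perp|}{k-1} \geq \theta q^{k-2}.
\]
Lemma \ref{exchange} now gives $|A| \geq q^{k-2}|B|/(16k^2)$.

If $q^{k-2}>16k^2$, it follows that $|S|=|P|-|A|+|B|<|P|$ unless $S=P$. A Parsons set has at least $(\frac12-c_k)q^{k-1}$ points for large $q$, so the last two assertions follow.
\end{proof}

The case $k=3$ is Theorem \ref{Th1} for $q$ odd.

\section{The pseudo polarity}

Let $q$ be even, and let $\Tr$ be the trace from $\Fq$ to $\F_2$. We may take $\beta(x,y)=x_0y_0+x_1y_2+x_2y_1$. The non-absolute points are those with $x_0 \neq 0$, and we identify them with the vectors of $\Fq^2$. Write $\langle x,y\rangle=x_1y_2+x_2y_1$. Two vectors are adjacent if and only if $\langle x,y\rangle=1$, and the triangles are the sets $\{x,y,x+y\}$ with $\langle x,y\rangle=1$. The vector $0$ lies in no triangle, and every other vector lies in $q/2$ triangles.

\subsection{A lower bound}\label{lower}

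Let $Q$ be a non-zero quadratic form on $\Fq^2$, and let $c$ be its coefficient of $x_1x_2$. Thus $Q(x+y)=Q(x)+Q(y)+c\langle x,y\rangle$. If $c=0$, then $Q$ is the square of a linear form. If $c \neq 0$, then $Q$ is hyperbolic or elliptic, according as it has a non-trivial zero or not. The values of $Q$ on a triangle add up to $c$. Therefore the function
\[
f_Q(x)=\Tr(Q(x)+c)
\]
has sum zero on every triangle. Define
\begin{align*}
\cP_Q&=\{x \neq 0 \; | \; f_Q(x)=1\},\\
\cZ_Q&=\{x \neq 0 \; | \; x \text{ has no neighbour in } \cP_Q\},\\
\cS_Q&=\cP_Q \cup \cZ_Q \cup \{0\}.
\end{align*}
Every triangle has $0$ or $2$ points in $\cP_Q$. In particular the last union is disjoint.

\begin{lemma}\label{examples}
Let $Q$ be a non-zero quadratic form.
\begin{itemize}
\item[1)] Every non-zero vector outside $\cZ_Q$ has at least $q/2$ neighbours in $\cP_Q$.
\item[2)] If $Q$ is elliptic, then $|\cS_Q|=q(q+1)/2+1$. Otherwise $|\cS_Q|=q(q+1)/2$.
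\item[3)] If $Q$ is elliptic and $c \neq 1$, then $\cS_Q$ is triangle-free.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b \neq 0$, and let $y$ be a vector adjacent to $b$. The vectors adjacent to $b$ are $y+tb$ with $t \in \Fq$, and
\[
f_Q(y+tb)=f_Q(y)+\Tr\big(t^2Q(b)+ct\big)=f_Q(y)+\Tr\big(t^2(Q(b)+c^2)\big).
\]
So $f_Q$ is constant on these vectors if $Q(b)=c^2$, and otherwise it takes each value $q/2$ times. This proves 1).

Suppose that $c=0$. Then $Q(x)=\langle a,x\rangle^2$ for some $a \neq 0$, and $|\cP_Q|=q^2/2$. The vectors $b \neq 0$ with $Q(b)=0$ are the vectors $a/t$ with $t \neq 0$. On the neighbours of $a/t$, the function $f_Q$ equals $\Tr(t)$. Hence $|\cZ_Q|=q/2-1$, as required for 2).

Suppose that $c \neq 0$, and let $Q(b)=c^2$. The polynomial $Q(y+tb)=(ct)^2+ct+Q(y)$ has a root $t \in \Fq$ if and only if $\Tr(Q(y))=0$. So $\Tr(Q(y))$ is $0$ if $Q$ is hyperbolic and $1$ if $Q$ is elliptic. It follows that $\cZ_Q=\{b \; | \; Q(b)=c^2\}$ when $\Tr(c)$ equals this value, and that $\cZ_Q$ is empty otherwise.

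On the non-zero vectors, an elliptic form takes each non-zero value $q+1$ times. A hyperbolic form takes each non-zero value $q-1$ times and the value zero $2(q-1)$ times. This gives the following table, from which 2) follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
type of $Q$ & $\Tr(c)$ & $|\cP_Q|$ & $|\cZ_Q|$ \\ \hline
elliptic & $0$ & $(q/2)(q+1)$ & $0$ \\
elliptic & $1$ & $(q/2-1)(q+1)$ & $q+1$ \\
hyperbolic & $0$ & $(q/2)(q-1)$ & $q-1$ \\
hyperbolic & $1$ & $(q/2+1)(q-1)$ & $0$ \\ \hline
\end{tabular}
\end{center}

A triangle in $\cS_Q$ is not contained in $\cP_Q$, so it has a point in $\cZ_Q$. It then has no point in $\cP_Q$, so it lies in $\cZ_Q$. Adding its values of $Q$ gives $c^2=c$, which proves 3).
\end{proof}

Elliptic forms exist for every $c \neq 0$, so $\alpha(\cH_q) \geq q(q+1)/2+1$ for $q \geq 4$.

\begin{remark}
The example of \cite{MPS} is a set $\cP_Q$ from the first row of the table. Theorem \ref{Th1} shows that it becomes optimal when the isolated vertex $0$ is added.
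\end{remark}

\subsection{The upper bound}

We use two results on $\SL(2,q)$. The first is part of Dickson's classification of its subgroups.

\begin{theorem}\cite[II.8.27]{Hu}\label{dickson}
Let $q$ be even. A subgroup of $\SL(2,q)$ which contains a Klein four-group and two non-commuting involutions is isomorphic to $\SL(2,q')$ for some subfield $\F_{q'}$ of $\Fq$.
\end{theorem}

The second extends Helfgott's theorem \cite{He} from prime fields to all finite fields.

\begin{theorem}\cite{BGT,D,PS}\label{diameter}
There is an absolute constant $C$ such that, for $q$ even, every element of $\SL(2,q)$ is a product of at most $C(\log q)^C$ elements of any given symmetric generating set.
\end{theorem}

In what follows, $o(\cdot)$ refers to $q \to \infty$ and is uniform in $S$.

\begin{prop}\label{evenstability}
If $S \subseteq \Fq^2$ is triangle-free and $|S| \geq q^2/2$, then $|S \bigtriangleup \cP_Q|=o(q^2)$ for some non-zero quadratic form $Q$.
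\end{prop}
\begin{proof}
Let $f:\Fq^2 \to \F_2$ be the characteristic function of $S$, and write
\[
\partial f(x,y)=f(x)+f(y)+f(x+y).
\]
For $a \neq 0$, let $\Omega_a$ be the set of ordered pairs $(x,y)$ with $\langle x,y\rangle=a$. By Lemma \ref{fewodd}, $\partial f$ is non-zero on a proportion $\varepsilon=O(q^{-1/2})$ of $\Omega_1$.

We first show that $\partial f$ is nearly constant on $\Omega_a$ whenever $a$ lies in no proper subfield of $\Fq$. Regard a pair as a matrix with columns $x,y$. Then $\SL(2,q)$ acts regularly on $\Omega_a$ by right multiplication. Consider the three involutions of $\SL(2,q)$ acting as
\[
g_1:(x,y) \mapsto (y,x), \quad g_2:(x,y) \mapsto (x,x+y), \quad g_3:(x,y) \mapsto (x,y+x/a).
\]
The first two preserve $\partial f$. For the third, put $w=x/a$ and observe that
\[
\partial f(x,y)+\partial f(x,y+w)=\partial f(w,y)+\partial f(w,x+y).
\]
If $(x,y)$ is uniform in $\Omega_a$, then $(w,y)$ and $(w,x+y)$ are each uniform in $\Omega_1$. So $g_3$ changes $\partial f$ with probability at most $2\varepsilon$.

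The involutions $g_1,g_2$ do not commute, while $g_2,g_3$ generate a Klein four-group. By Theorem \ref{dickson}, the group $\langle g_1,g_2,g_3\rangle$ is isomorphic to some $\SL(2,q')$. Its elements have order $2$ or order dividing $q' \pm 1$, so their traces lie in $\F_{q'}$. The trace of $g_1g_3$ is $1/a$, and therefore $q'=q$.

By Theorem \ref{diameter}, every fixed $g \in \SL(2,q)$ changes $\partial f$ on at most a proportion $2\varepsilon C(\log q)^C=o(1)$ of $\Omega_a$. Averaging over $g$, we see that $\partial f$ takes a single value $\kappa(a)$ on all but a proportion $o(1)$ of $\Omega_a$. Only $O(\sqrt q)$ elements lie in proper subfields, and for these we define $\kappa$ arbitrarily. Thus
\begin{equation}\label{kappa}
\partial f(x,y)=\kappa(\langle x,y\rangle) \quad \text{for all but } o(q^4) \text{ pairs } (x,y).
\end{equation}

The rest is the Fourier analysis of the linearity test, as in \cite{BCHKS}. For all $x,y,z$ we have
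\[
\partial f(x,y)+\partial f(x+y,z)=\partial f(y,z)+\partial f(x,y+z).
\]
Choose $x,y,z$ uniformly at random, and put $u=\langle x,y\rangle$, $v=\langle x,z\rangle$, $w=\langle y,z\rangle$. Conditioned on $u \neq 0$, the triple $(u,v,w)$ is uniform on $(\Fq \setminus \{0\}) \times \Fq^2$. By \eqref{kappa},
\[
\kappa(u)+\kappa(u+v)+\kappa(w)+\kappa(w+v)=0
\]
for all but $o(q^3)$ triples. So the fourth powers of the normalized Fourier coefficients of $(-1)^\kappa$ add up to $1-o(1)$. By Parseval's identity, one coefficient has absolute value $1-o(1)$. That is, there are $c \in \Fq$ and $e \in \F_2$ with $\kappa(u)=\Tr(cu)+e$ for all but $o(q)$ elements $u$.

Put $h(x)=f(x)+\Tr(cx_1x_2)+e$. By \eqref{kappa}, $\partial h$ vanishes on all but $o(q^4)$ pairs. So the cubes of the Fourier coefficients of $(-1)^h$ add up to $1-o(1)$, and one coefficient is $1-o(1)$. Hence, outside a set of $o(q^2)$ vectors, $h$ agrees with a function
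\[
\Tr(a_1x_1+a_2x_2)=\Tr(a_1^2x_1^2+a_2^2x_2^2).
\]
Let $Q=a_1^2x_1^2+cx_1x_2+a_2^2x_2^2$. Then $f$ agrees with $\Tr(Q)+e$ outside the same set.

The function $\Tr(Q)+e$ has sum $\Tr(c)+e$ on every triangle. On almost every triangle it agrees with $f$ and $f$ has sum zero. Therefore $e=\Tr(c)$. Finally, $Q \neq 0$, since otherwise $e=0$ and $|S|=o(q^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} for $q$ even]
Let $S$ be a largest triangle-free set. By Lemma \ref{examples}, $|S| \geq q(q+1)/2+1$. Take $Q$ from Proposition \ref{evenstability}, and put $A=\cP_Q \setminus S$ and $B=S \setminus \cS_Q$. Then $|A|=o(q^2)$.

A vector $b \in B$ has at least $q/2$ neighbours in $\cP_Q$ by Lemma \ref{examples}. Since $b \notin \cP_Q$, these neighbours are paired up by the triangles through $b$. Each pair meets $A$, so $b$ has at least $q/4$ neighbours in $A$. Lemma \ref{exchange} gives $|A| \geq q|B|/64$. For $q>64$ it follows that
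\[
|S| \leq |\cS_Q|-|A|+|B| \leq |\cS_Q| \leq \frac{q(q+1)}{2}+1.
\]
Equality must hold throughout. Hence $A=B=\emptyset$, $S=\cS_Q$, and $Q$ is elliptic.
\end{proof}

\section{Conclusion and open problems}

Absolute points lie in no triangle. So, for large $q$, the largest triangle-free induced subgraph of $ER_q$ without any restriction on the vertices has $\alpha(\cH_q)+q+1$ vertices. Our results on $\cH_q$ are summarized below.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
large $q$ & type & $\alpha(\cH_q)$ & extremal sets \\ \hline
$q \equiv 1 \pmod 4$ & orthogonal & $q(q-1)/2$ & the internal points \\
$q \equiv 3 \pmod 4$ & orthogonal & $q(q+1)/2$ & the external points \\
$q$ even & pseudo & $q(q+1)/2+1$ & sets $\cS_Q$, $Q$ elliptic \\ \hline
\end{tabular}
\end{center}

We close with three problems. The threshold on $q$ in our proof for odd $q$ is effective but extremely large, because of the integer $m$ in Proposition \ref{largep} and the use of Proposition \ref{smallp} for its prime divisors. We therefore say nothing about moderate values of $q$.

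\begin{problem}
Find all odd $q$ for which Conjecture \ref{conj} fails. Are there any besides the values $5,7,9,13$ found in \cite{LT}?
\end{problem}

By Theorem \ref{Th3}, for $q$ odd a triangle-free set of density at least $\frac12-c_3$ has only $O(q)$ points outside $\cP$. Our argument for even $q$ loses a power of $\log q$, so it does not give a constant gap of this kind.

\begin{problem}
Is there a constant $c>0$ such that, for $q$ even, every triangle-free set of at least $(\frac12-c)q^2$ non-absolute points has only $O(q)$ points outside some $\cP_Q$?
\end{problem}

Our proofs depend on the large group of the polarity, which is not available in general planes. For an arbitrary polarity, Loucks and Timmons \cite{LT} record a lower bound of order $q^{3/2}\sqrt{\log q}$.

\begin{problem}
Is there an infinite family of polarities of planes of order $q$ in which every triangle-free set has $o(q^2)$ points?
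\end{problem}

\end{document}
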